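\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\EE{\mathbb E}
\newcommand\bm{\mathbf m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Square-hexagon lattices with arbitrary periodic weights]
{Limit shape and Gaussian free field for perfect matchings on square-hexagon
lattices with arbitrary periodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random perfect matchings of contracting square-hexagon lattices with
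arbitrary fixed $1\times n$ periodic edge weights and an arbitrary limiting
profile on the bottom boundary. We compute the limit shape from the unique
solution of a finite system of equations. The liquid region has at most $n$
components, all simply connected, and the height fluctuations on them converge
to independent Gaussian free fields. We assume neither smoothness of the profile
nor off-criticality of the weights. The main step is a Liouville theorem for an
elliptic Toda system satisfied by Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimer model} on a finite weighted graph picks a perfect matching with
probability proportional to the product of the weights of its edges. We consider
it on the \emph{contracting square-hexagon lattices} of Boutillier and
Li~\cite{BL}. Such a lattice is a stack of $N$ layers of squares or hexagons
above a boundary row encoded by a signature $\omega$. The $r$th layer carries a
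weight $x_r$, and a second weight $y_r$ if it consists of squares. The weights
are periodic in $r$ with period $n$.

For large graphs the rescaled height function of a matching concentrates near
the solution of a variational problem~\cite{CKP,KOS}. Kenyon and
Okounkov~\cite{KO} predicted that its fluctuations in the liquid region are a
Gaussian free field (GFF), in a complex structure determined by the limit shape.
For uniform weights this was proved on contracting hexagonal lattices
in~\cite{Pe,BG} and on contracting square grids in~\cite{BK}. For uniform lozenge
tilings it is now known for wide classes of polygons and gluings of
trapezoids~\cite{Hu,BGG}.

Less is known for periodic weights, because the method of Schur generating
functions needs fine asymptotics of $s_\omega$ near $(x_1,\dots,x_N)$. An explicit
limit shape and GFF fluctuations have been obtained in three situations.
\begin{enumerate}
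\item The boundary is general, but all $x_r$ tend to $1$ with an error that is
$o(1/N)$ or smaller. These are the main theorems of~\cite{BL}.
\item The weights are general, but $\omega$ is a staircase, so that $s_\omega$ is
an explicit product~\cite[Section~8]{BL}, \cite{Li2}.
\item The boundary consists of finitely many segments, and the ratios of the
$x_r$ in a period degenerate as $N\to\infty$~\cite{Li1,Li2}.
\end{enumerate}
The regular hexagon with period two was analysed by Riemann--Hilbert methods
in~\cite{CDKL}, where the liquid region was found to split when the ratio of the
weights reaches $9$. At a general point, the leading order of $\log s_\omega$ is
given by a hydrodynamic problem~\cite{GZ} with few known explicit solutions;
see~\cite{MM}.

In this paper we treat all fixed periodic weights together with all boundary
profiles. We express the limit shape through rational functions determined by at
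most $2n-2$ equations (Theorem~\ref{t:lln}). We map each component of the liquid
region explicitly onto the upper half plane (Theorem~\ref{t:density}). Our main
result, Theorem~\ref{t:gff}, says that in these coordinates the height
fluctuations converge to independent GFFs, in the same sense as in~\cite{BL}. It
holds also at the critical weights where the liquid region splits. It is stable
under perturbations of the $x_r$ of order $o(1/N)$, so it contains the limit shape
and GFF theorems of~\cite{BL}. We do not study local statistics, such as those at
the turning points.

The proof attaches to $s_\omega$ a rational matrix $L(t)$ of size at most $n$. The
cumulants of the height function converge to traces of block Toeplitz operators
built from the limit of $L$. These traces vanish beyond order two provided that
the limiting spectral curve has rational components. To prove this we use the
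Toda equation, which in our situation is elliptic and convex. Total positivity
bounds its solutions, and a maximum principle shows that their local limits are
constant.

Several ingredients are borrowed. The identities for $L$ are instances of
isomonodromic deformation theory~\cite{JM}, and the link between such
determinants and the Toda lattice is classical; see e.g.~\cite{ZJ}. Treating
second derivatives as sub- and supersolutions is the idea behind the
Evans--Krylov theorem~\cite{CC}. The difference between rows is handled by the
differential operators of~\cite{BG,BL}. Computing cumulants from limits of
recurrence matrices and commutators follows~\cite{BD,Du,DFK}.

The paper is organized as follows. Section~\ref{s:comb} recalls the model and
introduces $L$. Section~\ref{s:lax} finds the limit of $L$. In Section~\ref{s:lln}
we compute the limits of the cumulants and obtain the limit shape.
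Section~\ref{s:density} describes the density and the liquid region.
Section~\ref{s:gff} proves the convergence to the GFF, and Section~\ref{s:ex}
gives examples.

\section{Combinatorics}\label{s:comb}

In this section, we recall the encoding of matchings by signatures, and we prove
identities and bounds that hold for finite $N$.

\subsection{Perfect matchings and signatures}

By \cite[Section~2]{BL}, perfect matchings of the lattice with boundary signature
$\omega$ of length $N$ correspond to sequences of non-negative signatures
\[
\omega=\lambda^0\prec'\nu^1\succ\lambda^1\prec'\nu^2\succ\dots\succ\lambda^N .
\]
Here $\lambda^r$ and $\nu^{r+1}$ have length $N-r$, and $\prec$, $\prec'$ mean that
the Young diagrams differ by a horizontal, respectively vertical, strip. The
weight of a matching is
$\prod_r y_r^{|\nu^r|-|\lambda^{r-1}|}x_r^{|\nu^r|-|\lambda^r|}$, where $y_r=0$ for
a layer of hexagons and $0^0=1$. The partition function is
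$Z=s_\omega(x_1,\dots,x_N)\prod_{r\le r'}(1+y_rx_{r'})$.

The \emph{particles} of $\lambda^r$ are the integers $\ell^r_i=\lambda^r_i+N-r-i$.
The \emph{height function} is
\[
h_N(\chi,\kappa)=\#\{i:\ \ell_i^{\lfloor\kappa N\rfloor}\ge\chi N\},
\qquad \chi\in\RR,\quad 0<\kappa<1 .
\]
Up to a factor $\sqrt\pi$, it is the function used in \cite[Section~7]{BL}. We
write $\ell_1<\dots<\ell_N$ for the particles of $\omega$ in increasing order.

\begin{assumption}\label{a:main}
\begin{enumerate}
\item The weights $x_r>0$ and $y_r\ge0$ are $n$-periodic and independent of $N$.
\item All $\ell_i$ lie in $[0,c_0N]$ for a constant $c_0$, and
$\frac1N\sum_i\delta_{\ell_i/N}$ converges weakly to a measure $\bm$.
\item If all $y_r$ vanish, then $\bm$ is not the Lebesgue measure on an interval.
\end{enumerate}
\end{assumption}

Every regular sequence in the sense of~\cite{BL} satisfies (2), and $\bm$ always
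has a density bounded by $1$. Condition (3) only removes the case with no liquid
region, and is not used before Section~\ref{s:density}.

Let $e^{a_1}<\dots<e^{a_d}$ be the distinct values of the $x_r$, and let
$p_1,\dots,p_d$ be their frequencies in a period.

\subsection{The Lax matrix}

Until the end of Section~\ref{s:lax} we keep the $\ell_i$ fixed and let $(p,a)$
vary in
\[
\mathcal P=\{(p,a):\ p_j>0,\ \textstyle\sum_jp_j=1,\ a_1<\dots<a_d\}.
\]
For multi-indices $m\in\ZZ_{\ge0}^d$ and $m'\in\ZZ_{\ge0}^N$ with equal sums, set
\[
\tau(m;m')=\det\Bigl[\partial_a^q\partial_\ell^{q'}e^{a\ell}\big|_{a=a_j,\,\ell=\ell_i}\Bigr],
\]
with rows $(j,q)$, $0\le q<m_j$, and columns $(i,q')$, $0\le q'<m'_i$, in
lexicographic order. All these determinants are positive, since $e^{a\ell}$ is an
extended totally positive kernel~\cite{Ka}.

From now on $\sum_jm_j=N$, and $\tau(m)=\tau(m;\mathbf 1)$ with
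$\mathbf 1=(1,\dots,1)$. If $s_\omega(m)$ denotes the Schur function with $m_j$
variables equal to $e^{a_j}$, then
\begin{equation}\label{e:schur}
\tau(m)=s_\omega(m)\prod_j\prod_{q<m_j}q!\,e^{qa_j}\prod_{j<k}(e^{a_k}-e^{a_j})^{m_jm_k}.
\end{equation}
We write $e_j$ for unit vectors, $E_{jk}$ for matrix units, $E_j=E_{jj}$ and
$A=\diag(a_j)$. Define
\[
\alpha_{ji}=\frac{\tau(m+e_j;\mathbf 1+e_i)}{\tau(m)},\qquad
\beta_{ji}=\frac{\tau(m-e_j;\mathbf 1-e_i)}{\tau(m)},\qquad
\Sigma_{jk}=\frac1N\sum_i\alpha_{ji}\beta_{ki}\,\delta_{\ell_i/N}.
\]
The \emph{Lax matrix} is the $d\times d$ matrix
\[
L(t)=A+\int\frac{\Sigma(ds)}{t-s}=A+\frac{\Theta}{t}+\frac{\Theta^{(1)}}{t^2}+\cdots,
\qquad t\in\mathcal D:=(\CC\cup\{\infty\})\setminus[0,c_0].
\]
Let $\partial_j=N^{-1}\partial/\partial a_j$, and let $\Delta_{jk}$ be the centred
second difference in $m$ in the direction $e_j-e_k$. For $j\ne k$ put
\[
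\phi=\log\tau(m),\qquad v_{jk}=\frac{\Theta_{jk}\Theta_{kj}}{(a_j-a_k)^2},\qquad
V_j=\sum_{k\ne j}v_{jk},\qquad c_{jk}=\tfrac12\,\partial_j\log\frac{\Theta_{jk}}{\Theta_{kj}}.
\]

\begin{lemma}\label{l:id}
We have $\Tr\Sigma=\frac1N\sum_i\delta_{\ell_i/N}$ and $\Theta_{jj}=m_j/N$. For $j\ne k$,
\begin{gather}
\Theta_{jk}=\frac{|a_j-a_k|}{N}\,\frac{\tau(m+e_j-e_k)}{\tau(m)},\label{e:theta}\\
\log v_{jk}=\Delta_{jk}\phi-2\log N,\qquad \partial_j\partial_k\phi=v_{jk},\qquad
\partial_j^2\phi=-V_j,\label{e:toda}\\
N^{-1}\partial_k\phi=\Theta^{(1)}_{kk}+\sum_{l\ne k}(a_k-a_l)v_{lk},\label{e:ham}\\
\partial_jL=\frac{E_j}{N}+[tE_j+K_j,L],\qquad
K_j=\sum_{l\ne j}\frac{\Theta_{jl}E_{jl}+\Theta_{lj}E_{lj}}{a_j-a_l}.\label{e:lax}
\end{gather}
The Lax matrix of $m+e_j-e_k$ is conjugate to
$L(t)\pm\frac{a_j-a_k}{N\Theta_{jk}}E_{kj}$.
\end{lemma}

\begin{proof}
Let $\epsilon_j=(-1)^{m_{j+1}+\dots+m_d}$. There is a unique function $f_j(\ell)$
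that vanishes at $\ell_1,\dots,\ell_N$ and equals $\epsilon_j\ell^{m_j}e^{a_j\ell}$
plus a combination of the $\ell^qe^{a_k\ell}$ with $q<m_k$. Let $\Psi_{jk}(\ell)$ be
the part of $f_j$ containing $e^{a_k\ell}$. Then $\Psi(\ell_i)\mathbf 1=0$, and for
some matrix $\Gamma$,
\begin{equation}\label{e:psi}
\Psi(\ell)=\bigl(I+\Gamma/\ell+O(\ell^{-2})\bigr)\diag(\epsilon_k\ell^{m_k}e^{a_k\ell}).
\end{equation}
The polynomial matrix $\Psi e^{-\ell A}$ has determinant $\pm\prod_i(\ell-\ell_i)$.
So the $(k,j)$ entry of its inverse has the form
$\sum_ie^{a_k\ell_i}\gamma_{ji}/(\ell-\ell_i)$. Comparing with \eqref{e:psi} gives
$\sum_i\gamma_{ji}\ell_i^qe^{a_k\ell_i}=\epsilon_j\delta_{jk}\delta_{q,m_k-1}$ for
$q<m_k$. By Cramer's rule,
\[
\gamma_{ji}=(-1)^{N-i}\beta_{ji},\qquad f_j'(\ell_i)=(-1)^{N-i}\alpha_{ji},\qquad
|\Gamma_{jk}|=\tau(m+e_j-e_k)/\tau(m)\quad(j\ne k).
\]
Comparing residues and values at infinity, we get $\Psi'\Psi^{-1}=L(\ell/N)$. Its
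trace gives $\Tr\Sigma$. Its order $\ell^{-1}$ reads
$N\Theta=\diag(m_j)+[\Gamma,A]$, which gives $\Theta_{jj}$, \eqref{e:theta} and the
first identity in \eqref{e:toda}.

Differentiating $\tau$ in $a_j$ replaces the row $(j,m_j-1)$ by $(j,m_j)$. Hence
$N\partial_j\tau=-\Gamma_{jj}\tau$ and
$N^2\partial_j\partial_k\tau=(\Gamma_{jj}\Gamma_{kk}-\Gamma_{jk}\Gamma_{kj})\tau$.
As $\sum_k\partial_k\phi$ does not depend on $a$, the rest of \eqref{e:toda}
follows. The diagonal of $\Psi'=L\Psi$ at order $\ell^{-2}$ is \eqref{e:ham}.

The rational matrix $(\partial_j\Psi)\Psi^{-1}$ has no finite poles, because
$\partial_j\Psi(\ell_i)\mathbf 1=0$. By \eqref{e:psi} it equals
$(\ell E_j+[\Gamma,E_j])/N=tE_j+K_j$, where $t=\ell/N$. Compatibility with
$\Psi'=L\Psi$ is \eqref{e:lax}.

Let $\widetilde\Psi$ and $\widetilde L$ correspond to $m+e_j-e_k$. In the same way,
$S=\widetilde\Psi\Psi^{-1}$ and $S^{-1}$ are polynomials in $\ell$, with
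$S'=\pm E_j$, $(S^{-1})'=\pm E_k$ and $S_{jk}=\pm\Gamma_{jk}$. Thus
$S^{-1}S'=-(S^{-1})'S$ is supported on column $j$ and on row $k$, and equals
$\pm E_{kj}/\Gamma_{jk}$. Finally, $S^{-1}\widetilde LS=L+S^{-1}S'$.
\end{proof}

\subsection{Bounds from total positivity}

For $j<k$ and $i<i'$, the Desnanot--Jacobi identity and the positivity of $\tau$
give $\alpha_{ji}\alpha_{ki'}>\alpha_{ki}\alpha_{ji'}$, and the same for $\beta$.
Therefore, if $j<k$ and the set $S$ lies to the left of the set $S'$,
\begin{equation}\label{e:tp}
\Sigma_{kl}(S)\,\Sigma_{jl'}(S')\le\Sigma_{jl}(S)\,\Sigma_{kl'}(S')\qquad\text{for all }l,l'.
\end{equation}
By the Cauchy--Binet formula we also have that
\begin{equation}\label{e:minors}
\text{all $2\times2$ minors of $\textstyle\int f\,d\Sigma$ are non-negative when $f\ge0$.}
\end{equation}
Both properties survive conjugation by a positive diagonal matrix. We write
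$\hat L,\hat\Sigma,\hat\Theta$ for the conjugates with
$\hat\Theta_{l,l+1}=\hat\Theta_{l+1,l}$ for all $l$. Below, $N$ is large and
$(m/N,a)$ stays in a compact subset of $\mathcal P$. Constants, including those
implied by $\asymp$, are independent of $N$.

\begin{lemma}\label{l:bounds}
\begin{enumerate}
\item For $j<k$ we have $\hat\Theta_{jk}^2\asymp\hat\Theta_{kj}^2\asymp v_{jk}
\asymp\prod_{j\le l<k}v_{l,l+1}$, and $v_{jk}\le C$.
\item Every $\partial$-derivative of positive order of $\log\Theta_{jk}$ or of
$v_{jk}$ is bounded.
\item $\mathcal Q(t,u)=\det(u-L(t))$ is bounded and Lipschitz as a function of
$(m/N,a)$, locally uniformly in $(t,u)\in\mathcal D\times\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:minors}, $\Theta_{jk}\Theta_{kj}\le1$, so $v_{jk}\le C$. Also
$\Theta_{jl}\Theta_{lk}\le\Theta_{jk}\Theta_{ll}$ unless $l$ lies strictly between
$j$ and $k$, in which case the inequality is reversed. The order $t^{-1}$ of
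\eqref{e:lax} is
\[
\partial_l\Theta=[E_l,\Theta^{(1)}]+[K_l,\Theta],\qquad\text{where }0\le\Theta^{(1)}_{jk}\le c_0\Theta_{jk}.
\]
Hence $|\partial_l\log\Theta_{jk}|\le C$ when $|j-k|=1$. The ratio in
\eqref{e:theta} is a product of such adjacent ratios at neighbouring
multi-indices, so the bound holds for all $j\ne k$. By \eqref{e:toda}, second
derivatives of $\log(\Theta_{jk}/|a_j-a_k|)$ are linear combinations of values of
$v$. Induction gives (2).

For distinct $j,k,l$, the displayed equation reads
$\partial_l\Theta_{jk}=\bigl(\frac1{a_l-a_j}-\frac1{a_l-a_k}\bigr)\Theta_{jl}\Theta_{lk}$.
Thus
\begin{equation}\label{e:triangle}
\Theta_{jl}\Theta_{lk}\le C\,\Theta_{jk}.
\end{equation}
So $\Theta_{jk}\asymp\Theta_{jl}\Theta_{lk}$ for $l$ between $j$ and $k$, which
proves (1).

By (1), the principal minors of $u-L$ are bounded, and \eqref{e:lax} gives
$\partial_j\mathcal Q=O(1/N)$. The $(k,j)$ cofactor of $u-L$ is a sum, over paths
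from $j$ to $k$, of products $L_{jl_1}\cdots L_{l_qk}$ times principal minors. It
is $O(\Theta_{jk})$ by \eqref{e:triangle}. By the last statement of
Lemma~\ref{l:id}, the shift $m\mapsto m+e_j-e_k$ changes $\mathcal Q$ by $O(1/N)$.
\end{proof}

\section{Asymptotics of the Lax Matrix}\label{s:lax}

In this section, we prove that $\hat L$ converges and we compute its limit.

\begin{definition}\label{d:adm}
Let $B$ be an interval in $\{1,\dots,d\}$ and $j=\max B$. Let $\bm_B$ be the part of
$\bm$ between its quantiles of levels $\sum_{k<\min B}p_k$ and $\sum_{k\le j}p_k$.
Given $v_k>0$ and real $b_k$ for $k\in B\setminus\{j\}$, with $b_k$ strictly
decreasing in $k$, set
\begin{equation}\label{e:RU}
R(w)=w-\sum_{k\in B\setminus\{j\}}\frac{v_k}{w-b_k},\qquad
U(w)=a_j+\int\frac{\sigma'(s)\,\bm_B(ds)}{w-\sigma(s)},
\end{equation}
where $\sigma(s)$ is the largest root of $R(w)=s$. We call $B$ \emph{admissible} if
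$v_k,b_k$ can be chosen so that
\begin{equation}\label{e:system}
U(b_k)=a_k,\qquad v_k\,U'(b_k)=-p_k,\qquad k\in B\setminus\{j\}.
\end{equation}
\end{definition}

Singletons are admissible, with $R(w)=w$. To $R$ we associate the $B\times B$ matrix
\begin{equation}\label{e:M}
M(t)=tE_j+\sum_{k\in B\setminus\{j\}}\bigl(\sqrt{v_k}\,(E_{jk}+E_{kj})+b_kE_k\bigr).
\end{equation}
It satisfies $\det(w-M(t))=(R(w)-t)\prod_k(w-b_k)$. The eigenvector for the
eigenvalue $w$ is $\psi(w)$, where $\psi_j=1$ and $\psi_k=\sqrt{v_k}/(w-b_k)$, and
\begin{equation}\label{e:scalar}
\psi(w)^T\psi(w')=\frac{R(w)-R(w')}{w-w'} .
\end{equation}
These facts hold for any $j\in B$, any distinct $b_k$, and any signs of the square
roots.

\begin{proposition}\label{p:lax}
\begin{enumerate}
\item For admissible $B$, the solution of \eqref{e:system} is unique. We denote the
resulting objects by $R_B,U_B,M_B$.
\item The maximal admissible intervals form a partition $\mathcal B$ of
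$\{1,\dots,d\}$. It has a single part for a dense set of $(p,a)\in\mathcal P$.
\item If $N\to\infty$ and $m/N\to p$, then $\hat L(t)$ converges to
$\bigoplus_{B\in\mathcal B}U_B(M_B(t))$, locally uniformly on $\mathcal D$. The limit
is continuous in $(p,a)$.
\end{enumerate}
\end{proposition}

The rest of the section proves this. By Lemma~\ref{l:bounds}(3), every sequence of
values of $N$ has a subsequence along which $\mathcal Q$ converges locally uniformly
on $\mathcal P$. We work along such a subsequence. The limit that we find will not
depend on it.

\subsection{Local limits}

Fix $(p,a)\in\mathcal P$. A \emph{local limit} is a subsequential limit of the
functions
\[
(\nu,\zeta)\longmapsto(\hat\Sigma,v_{jk},c_{jk})\bigl(m^{(N)}+\nu,\ a^{(N)}+\zeta/N\bigr),
\qquad \nu\in\ZZ^d,\ \textstyle\sum_j\nu_j=0,\quad \zeta\in\RR^d,
\]
where $(m^{(N)}/N,a^{(N)})\to(p,a)$. Convergence is locally uniform, weak for
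$\hat\Sigma$, and with all $\zeta$-derivatives for $v$ and $c$. The operator
$\partial_j$ becomes $\partial/\partial\zeta_j$. By Lemma~\ref{l:bounds},
\eqref{e:lax} and a diagonal argument, the set $\mathcal X$ of local limits is
nonempty, compact and invariant under translations of $(\nu,\zeta)$. All local
limits have the same polynomial $\mathcal Q$, at all points.

For $X\in\mathcal X$, cut $\{1,\dots,d\}$ between $l$ and $l+1$ whenever
$v_{l,l+1}(0,0)=0$, and call the resulting intervals \emph{blocks}. By
Lemma~\ref{l:bounds}, at all points $(0,\zeta)$ the matrix $\hat L$ is block diagonal,
and $v_{jk}>0$ exactly when $j$ and $k$ are in the same block.

Near $t=\infty$, $\mathcal Q$ has roots $u_k(t)$ with $u_k(\infty)=a_k$. Let $B(j)$ be
the set of those $k$ for which $u_k$ is an analytic continuation of $u_j$ in
$\mathcal D$. Each block gives a holomorphic factor of $\mathcal Q$. Hence, in every
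local limit, the block of $j$ contains $B(j)$.

We say that $X$ is \emph{$j$-stationary} if $v_{jk}$ and $c_{jk}$ are constant on the
line $\{0\}\times\RR e_j$ for all $k\ne j$ in the block of $j$.

\begin{lemma}\label{l:stat}
Let $X$ be $j$-stationary, and let $B$ be the block of $j$. Put $v_k=v_{jk}(0,0)$ and
$b_k=c_{jk}(0,0)$. Define $R$ and $M$ by \eqref{e:RU} and \eqref{e:M}, giving
$\sqrt{v_k}$ the sign of $j-k$.
\begin{enumerate}
\item The $b_k$ are distinct. They are decreasing in $k$ if $j=\max B$.
\item At the origin, the $B\times B$ block of $\hat L(t)$ equals $U(M(t))$ for a
holomorphic function $U$ on $R^{-1}(\mathcal D)$ with $U(\infty)=a_j$, $U(b_k)=a_k$.
\item $B=B(j)$, and $v_k$, $b_k$, $U$ are determined by $\mathcal Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $N$, let $\tilde L=gLg^{-1}$, where $g$ is diagonal with $g_j=1$ and
$g_k=\sqrt{\Theta_{jk}/\Theta_{kj}}$. It is bounded by Lemma~\ref{l:bounds}(1). Note
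that $\partial_j\log g_k=c_{jk}$. So in the limit, \eqref{e:lax} becomes
$\partial_j\tilde L=[M(t),\tilde L]$ on the block $B$, and
$\tilde L(\zeta_j)=e^{\zeta_jM}\tilde L(0)e^{-\zeta_jM}$. For real $t>c_0$, this is
bounded in $\zeta_j\in\RR$ and $M(t)$ is real symmetric. Hence
$[M(t),\tilde L(t)]=0$ for such $t$, and then for all $t$.

For distinct $k,l\in B\setminus\{j\}$, the order $t^{-1}$ of this relation is
$(b_k-b_l)\tilde\Theta_{kl}=(a_l-a_k)M_{kj}M_{jl}$, which proves (1). It follows
that $\tilde L(R(w))\psi(w)=U(w)\psi(w)$ for a holomorphic function $U$. It is
bounded near the poles of $R$, and its values there follow from
$\tilde L(\infty)=A$. The matrix $\tilde L=U(M)$ is symmetric, so it coincides with
$\hat L$ on the block. This proves (2).

The set $R^{-1}(\mathcal D)$ is the sphere minus finitely many disjoint real segments,
so it is connected. Moreover $U$ separates the points above $t=\infty$. Thus
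$R^{-1}(\mathcal D)$ is the Riemann surface of $u_j$ over $\mathcal D$, and $B=B(j)$.
If $R_1,U_1$ come from another $j$-stationary limit, we therefore have a
biholomorphism $\theta:R^{-1}(\mathcal D)\to R_1^{-1}(\mathcal D)$ with
$R_1\circ\theta=R$ and $U_1\circ\theta=U$. Both $R$ and $R_1$ take each real value at
$|B|$ distinct points. They are thus trivial coverings over a thin ellipse
containing $[0,c_0]$, and $\theta$ extends sheet by sheet to a M\"obius map. It fixes
$\infty$, and both $R$ and $R_1$ are $w+O(1/w)$. Hence $\theta$ is the identity.
\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{l:liouville}
Every local limit is $j$-stationary for every $j$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\partial_j^2+\sum_{l\ne j}v_{jl}\Delta_{jl}$. For finite $N$,
\eqref{e:toda} gives $\partial_j^2\log v_{jk}=-\Delta_{jk}V_j$ and
$\Delta_{jl}\log v_{jk}=\Delta_{jk}\log v_{jl}$. Using $v\log(v'/v)\le v'-v$, we get
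\begin{align}
\mathcal AV_j&=\sum_{l\ne j}\frac{(\partial_jv_{jl})^2}{v_{jl}}
\ \ge\ \frac1C\sum_{l\ne j}(\partial_jv_{jl})^2,\label{e:sub}\\
\mathcal A\log v_{jk}&=\sum_{l\ne j}\bigl(v_{jl}\Delta_{jk}\log v_{jl}-\Delta_{jk}v_{jl}\bigr)\ \le\ 0,\label{e:super}\\
2\,\partial_jc_{jk}&=V_j(m-e_j+e_k)-V_j(m+e_j-e_k).\label{e:c}
\end{align}
The inequality \eqref{e:sub} and the identity \eqref{e:c} pass to local limits. So
does the inequality \eqref{e:super} when $k\in B(j)\setminus\{j\}$, because then
$v_{jk}$ is positive on the compact set $\mathcal X$. Thus $\mathcal AF\ge0$ for $F=V_j$,
and for $F=-\log v_{jk}$ with such $k$.

Call a nonempty closed set $\mathcal Y\subset\mathcal X$ \emph{invariant} if it contains,
with each $X$, its translates in $\zeta_j$ and its translates by $\pm(e_j-e_l)$ for
$l$ in the block of $j$. We claim that the maximizers of $F(0,0)$ in an invariant
set $\mathcal Y$ form an invariant set. Take a maximizer, and let $f$ and $f_{\pm l}$
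be the values of $\max_{\mathcal Y}F-F$ at $(0,\zeta_je_j)$ and at
$(\pm(e_j-e_l),\zeta_je_j)$, for $l$ in the block. These functions of $\zeta_j$ are
non-negative, and
\[
f''+\sum_lv_{jl}(f_{+l}+f_{-l})\le2V_jf,\qquad f(0)=f'(0)=0 .
\]
Gronwall's lemma gives $f\equiv0$, and then $f_{\pm l}\equiv0$. This proves the
claim. For $F=V_j$, it shows with \eqref{e:sub} and \eqref{e:c} that \emph{every
maximizer of $V_j$ in an invariant set is $j$-stationary}.

By Lemma~\ref{l:stat}(3), all $j$-stationary limits have the same values
$v_{jk}(0,0)=v^*_k$, with $v_k^*=0$ for $k\notin B(j)$. Taking $\mathcal Y=\mathcal X$, we
obtain $V_j\le\sum_kv_k^*$ on $\mathcal X$. For $k\in B(j)\setminus\{j\}$, the minimizers
of $v_{jk}$ in $\mathcal X$ form an invariant set, which contains a $j$-stationary
limit. So $v_{jk}\ge v^*_k$ on $\mathcal X$. The two bounds force $V_j=\sum_kv_k^*$ on
$\mathcal X$. Hence every local limit maximizes $V_j$ and is $j$-stationary.
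\end{proof}

\subsection{Proof of Proposition~\ref{p:lax}}

By Lemmas~\ref{l:stat} and~\ref{l:liouville}, the blocks and the value of $\hat L$ at
the origin are the same in all local limits. The same is true of $v_{jk}$, and of
$c_{jk}$ within a block. As the sequence $(m^{(N)}/N,a^{(N)})\to(p,a)$ was arbitrary,
$\hat L$ and $v_{jk}$ converge locally uniformly on $\mathcal P$ to continuous limits.
So does $c_{jk}$ on the open set $\mathcal G\subset\mathcal P$ where there is a single
block. We use the same letters for the limits.

\smallskip\emph{Step 1: blocks are admissible.}
Since $\hat\Sigma$ is symmetric with trace $\bm$, \eqref{e:minors} gives
$\hat\Sigma_{jk}\le\bm$. So $\hat\Sigma$ has a bounded matrix density $\rho(s)$. Apply
\eqref{e:tp} to short intervals on the two sides of a Lebesgue point. This gives
$\rho_{kl}\rho_{jl'}\le\rho_{jl}\rho_{kl'}$ for $j<k$ and all $l,l'$. Exchanging $l$
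and $l'$ shows that $\rho(s)$ has rank at most one.

For $j<k$ in different blocks, \eqref{e:tp} with $(l,l')=(k,j)$ shows that
$\hat\Sigma_{jj}$ lies to the left of $\hat\Sigma_{kk}$. Hence the trace of $\hat\Sigma$
over a block $B$ is $\bm_B$.

Now apply Lemma~\ref{l:stat} with $j=\max B$. By Stieltjes inversion, the $B\times B$
block of $\rho(s)$ commutes with $M(s)$. When it is nonzero, its range is spanned by a
non-negative eigenvector of $M(s)$. By the Perron--Frobenius theorem this is
$\psi(\sigma(s))$, whose squared norm is $1/\sigma'(s)$. So on the block,
\[
\hat\Sigma(ds)=\sigma'(s)\,\psi(\sigma(s))\psi(\sigma(s))^T\,\bm_B(ds).
\]
By \eqref{e:scalar}, the $j$th entry of $\hat L(R(w))\psi(w)=U(w)\psi(w)$ is the formula
for $U$ in \eqref{e:RU}. We know that $U(b_k)=a_k$, and $\Theta_{kk}=p_k$ is the second
equation of \eqref{e:system}.

\smallskip\emph{Step 2: $\mathcal G$ is dense.}
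Otherwise some $v_{l,l+1}$ vanishes on an open subset of $\mathcal P$. For finite $N$,
\eqref{e:schur} and \eqref{e:toda} give
$\Delta_{l,l+1}\log s_\omega(m)=\log v_{l,l+1}+O(1)$. Sum this over a segment
$m+q(e_l-e_{l+1})$, $|q|<q_0=\lfloor\varepsilon N\rfloor$, inside that open set, with
weights $q_0-|q|$. The left side telescopes and is $O(N^2)$, because
$e^{a_1|\omega|}\le s_\omega(m)/s_\omega(1,\dots,1)\le e^{a_d|\omega|}$. The right side
divided by $N^2$ tends to $-\infty$, a contradiction.

\smallskip\emph{Step 3: uniqueness.}
Take $B=\{1,\dots,d\}$. The parameters $((v_k,b_k)_{k<d},a_d)$ of
Definition~\ref{d:adm} form a convex open set $\mathcal R\subset\RR^{2d-1}$. Read as
formulas for $(p,a)$, the equations \eqref{e:system} define a continuous map
$\mathcal F:\mathcal R\to\mathcal P$. Indeed, $U$ is decreasing on $(-\infty,b_1]$, and
$1-\sum_{k<d}p_k=\int\sigma'd\bm>0$.

Step~1 gives a continuous map $\mathcal S:\mathcal G\to\mathcal R$ with
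$\mathcal F\circ\mathcal S=\mathrm{id}$. As $\dim\mathcal P=2d-1$, its image is open by
invariance of domain. The image is also closed. Indeed, if
$\mathcal S(\pi_i)\to\varrho\in\mathcal R$, then $\pi_i\to\mathcal F(\varrho)$. By
continuity all $v_{dk}$ are positive at $\mathcal F(\varrho)$, so
$\mathcal F(\varrho)\in\mathcal G$ and $\mathcal S(\mathcal F(\varrho))=\varrho$.

Hence $\mathcal S$ is onto, and $\mathcal F$ is a bijection from $\mathcal R$ to
$\mathcal G$. So \eqref{e:system} has at most one solution, and it has one exactly when
there is a single block. For a general interval $B$, apply this to the
\emph{subproblem} defined by the principal submatrix of $\tau(m)$ with rows $(k,q)$,
$k\in B$. Its limit measure is $\bm_B$ up to a dilation, under which \eqref{e:system}
is covariant. This proves (1).

\smallskip\emph{Step 4: every admissible interval lies in a block.}
Suppose that $B\ni l,l+1$ is admissible and that $v_{l,l+1}=0$ at $(p,a)$. Let $\tau_-$
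and $\tau_+$ be the principal minors of $\tau(m)$ with rows $k\le l$ and $k>l$. Set
\[
\delta_N(\theta)=N^{-2}\log(\tau_-\tau_+/\tau),\qquad
\text{evaluated at }a+\theta(e_{l+1}+\dots+e_d),\quad\theta\ge0 .
\]
The Laplace expansion shows that $\delta_N(\infty)=0$. By \eqref{e:toda},
$\delta_N''=\sum_{j\le l<k}v_{jk}\ge0$. By \eqref{e:schur} and the convexity of
$\log s_\omega$ in $\theta$, we have $\delta_N''\le Ce^{-\theta}$. By \eqref{e:ham},
\[
\int_0^\infty\delta_N''\,d\theta=-\delta_N'(0)=\sum_{k>l}\Theta^{(1)}_{kk}
+\sum_{j\le l<k}(a_k-a_j)v_{jk}-\frac1{N^2}\sum_{i>m_1+\dots+m_l}\ell_i ,
\]
and this tends to $0$ by Step~1. Therefore
$\delta_N(0)=\int_0^\infty\theta\,\delta_N''\,d\theta\to0$.

Koteljanskii's inequality~\cite[Chapter~6]{FJ} states that the principal minors of a
totally positive matrix satisfy $[S\cup S'][S\cap S']\le[S][S']$. By confluence, it
holds for the principal minors of $\tau(m)$ indexed by subsets of $\{1,\dots,d\}$. Let
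$S_-=\{1,\dots,l\}$ and let $S_+$ be its complement. Apply the inequality to the pairs
$(S_-\cup B,S_+\cup B)$, $(S_-,B)$ and $(S_+,B)$. The product of the three reads
\[
\frac{[B\cap S_-]\,[B\cap S_+]}{[B]}\le\frac{\tau_-\tau_+}{\tau}.
\]
So the analogue $\delta_N^B(0)$ for the subproblem $B$ also tends to $0$. But by Step~3
that subproblem has a single block, so $(\delta_N^B)''$ is bounded below near
$\theta=0$. This is a contradiction.

Thus the blocks are the maximal admissible intervals. With Steps~1--3 this proves (2),
and identifies the limit of $\hat L$ independently of the subsequence, which proves
(3).\qed

\section{Existence of the Limit Shape}\label{s:lln}

In this section, we compute the limits of all cumulants of polynomial statistics of
the particles. From now on $(p,a)$ is given by the weights, and $m_j$ is the number of
$r\le N$ with $x_r=e^{a_j}$. Set
\begin{equation}\label{e:T}
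T(z)=\sum_{j=1}^d\frac{p_jz}{z-e^{a_j}}-\frac1n\sum_{r=1}^n\frac{y_rz}{1+y_rz},\qquad
J_B=T(e^{U_B}),\qquad F_{B,\kappa}=R_B-\kappa J_B .
\end{equation}
We drop the index $B$ when possible. Let $\Res_B$ be the sum of the residues at the
poles of $R_B$, including $\infty$. If $\varphi$ is meromorphic near these poles, let
$[\varphi]_+$ be the rational function equal to the sum of its principal parts there.
For a polynomial $f$, put
$X(f,\kappa)=\sum_if(\ell_i^{\lfloor\kappa N\rfloor}/N)$.

\begin{proposition}\label{p:cum}
Let $0<\kappa_1\le\dots\le\kappa_k<1$ and $X_i=X(f_i,\kappa_i)$. As $N\to\infty$,
\begin{align}
N^{-1}\,\EE X(f',\kappa)&\to\sum_{B\in\mathcal B}\Res_B\,f(F_\kappa)\,dU,\label{e:mean}\\
\operatorname{Cov}(X_1,X_2)&\to\sum_{B\in\mathcal B}\Res_B\,[f_2(F_{\kappa_2})]_+\,d\bigl(f_1(F_{\kappa_1})\bigr).\label{e:cov}
\end{align}
For $k\ge3$, the joint cumulant of $X_1,\dots,X_k$ tends to $0$.
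\end{proposition}

\begin{proof}
\emph{Step 1: a determinant.}
Let $\mathcal O=\bigoplus_j\CC[[u-a_j]]$ and $z=e^u$. Let $I_r\subset\mathcal O$ be the
ideal generated by $\prod_{i\le r}(z-x_i)$, and let $W\subset\mathcal O$ be the span of the
$z^{\ell_i}$. Since $\tau(m)\ne0$, we have $\mathcal O=W\oplus I_N$. Let $\Pi$ and
$\Pi^\perp$ be the projections onto $W$ and $I_N$. Define
\[
H_r(z)=\prod_{i\le r}\frac{1+y_iz}{z-x_i},\qquad D_r=N^{-1}H_r^{-1}\partial_uH_r:\ I_r\to I_r .
\]
With $r_i=\lfloor\kappa_iN\rfloor$, let $A_i$ be $f_i(D_{r_i})$ on $I_{r_i}$ and zero on a
complement. We claim that, as formal power series,
\begin{equation}\label{e:det}
\EE\exp\Bigl(\sum_i\theta_iX_i\Bigr)=\det\bigl(\Pi\,e^{\theta_kA_k}\cdots e^{\theta_1A_1}|_W\bigr).
\end{equation}

Let $\mathrm{ev}_r:\Lambda^N\mathcal O\to\Lambda^{N-r}I_r$ divide by the Vandermonde
determinant of $z_1,\dots,z_r$ and set these variables equal to $x_1,\dots,x_r$. Let
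$\Phi=\det[z_{i'}^{\ell_i}]\in\Lambda^NW$. By the branching and Pieri rules, applied one
layer at a time,
\[
\prod_{i>r}H_r(z_i)\cdot\mathrm{ev}_r\Phi=\mathrm{const}\cdot
\sum_{\nu^1,\lambda^1,\dots,\lambda^r}(\text{weight of the first $r$ layers})\,\det[z_{i'}^{\ell^r_i}].
\]
Applying $e^{\theta f(D_r)}$ in each remaining variable of $\mathrm{ev}_r\Phi$ multiplies
each term by $\exp(\theta\sum_if(\ell^r_i/N))$, after which we continue to the next
layers. Also, $\Lambda^Ne^{\theta_iA_i}$ commutes with $\mathrm{ev}_{r_i}$, because
$e^{\theta_iA_i}$ preserves $I_{r_i}$ and is the identity on $\mathcal O/I_{r_i}$. So the left
side of \eqref{e:det} equals
$\mathrm{ev}_N(\Lambda^N(e^{\theta_kA_k}\cdots e^{\theta_1A_1})\Phi)/\mathrm{ev}_N\Phi$,
which is the right side.

The joint cumulant $\mathcal C_k(A_1,\dots,A_k)$ is the coefficient of
$\theta_1\cdots\theta_k$ in the logarithm of \eqref{e:det}. It is a universal linear
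combination of traces $\Tr(\Pi_1A_{i_1}\cdots\Pi_kA_{i_k})$, with $\Pi_1=\Pi$ and
$\Pi_2,\dots,\Pi_k\in\{\Pi,\Pi^\perp\}$. For $k\ge2$, the terms without $\Pi^\perp$ cancel,
since $\log\det\prod_ie^{\theta_i\Pi A_i\Pi}$ is linear in $\theta$. We discard them. For
example, $\mathcal C_2(A_1,A_2)=\Tr(\Pi A_2\Pi^\perp A_1)$.

The mean has the same form. On $I_r$ we have $[f(D_r),u]=N^{-1}f'(D_r)$, and
multiplication by $u$ preserves $I_N$. Taking the trace against $\Pi$ gives
\begin{equation}\label{e:meanC}
N^{-1}\,\EE X(f',\kappa)=\mathcal C_2\bigl(u,f(D_r)\bigr),\qquad r=\lfloor\kappa N\rfloor .
\end{equation}

\emph{Step 2: convergence of the operators.}
To $g\in\mathcal O$ we associate the vector
\[
\mathbf g(t)=\Psi(\ell)\,\Bigl(e^{-a_j\ell}\sum_{q\ge0}g^{(q)}(a_j)\,\ell^{-q-1}\Bigr)_{j=1}^d
\in\CC((1/t))^d,\qquad \ell=Nt .
\]
Fix $K$. By \eqref{e:psi}, for large $N$ this identifies the germs vanishing to order
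$m_j-1-K$ at each $a_j$ with the series of degree at most $K$. These germs belong to
every $I_{r_i}$, because $\kappa_i<1$. The space $I_N$ corresponds to negative degree. The
germ $z^{\ell_i}$ gives $\Psi(\ell)e^{(\ell_i-\ell)A}\mathbf 1/(\ell-\ell_i)$, which is a
polynomial. So $\Pi$ takes the polynomial part of $\mathbf g$.

On these germs $N^{-1}\partial_u$ acts as multiplication by $t$, and multiplication by $u$
acts as $-\Psi\partial_\ell\Psi^{-1}=L(t)-N^{-1}\partial_t$. Rescaling the $d$ components,
we may replace $L$ by $\hat L$. By Proposition~\ref{p:lax}, the matrix of $u$ in the basis
$t^qe_j$ converges entrywise to that of multiplication by $\bigoplus_BU_B(M_B(t))$.

Entrywise convergence passes to products of operators that raise the degree by a
bounded amount, since each entry of a product is a finite sum. It passes to holomorphic
functions of $u$, since each entry depends only on finite jets at the $a_j$, which can be
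matched by a polynomial. The operator $Q(u)=\prod_j(u-a_j)$ sends $t^qe_j$ to
$Q'(a_j)\frac{m_j-q}{N}t^{q-1}e_j$ plus terms of lower degree. These leading coefficients
have nonzero limits, so the triangular operator $Q(u)^{-1}$ converges as well. Now
\[
D_r=t+\frac1N\sum_{i\le r}\Bigl(\frac{y_iz}{1+y_iz}-\frac z{z-x_i}\Bigr),
\]
and the last term is $Q(u)^{-1}$ times a convergent holomorphic germ. As $R(M(t))=t$, we
conclude that $A_i$ converges entrywise to multiplication by
$\bigoplus_B\varphi_i(M_B(t))$, where $\varphi_i=f_i\circ F_{B,\kappa_i}$.

Each trace in $\mathcal C_k$ is a sum over cycles of basis vectors that visit both negative
and non-negative degrees. At each step the degree rises by a bounded amount. So only
finitely many entries are involved, independently of $N$, and we may pass to the limit
in $\mathcal C_k$.

\emph{Step 3: the limit.}
We may treat one block. Write $\varphi_i(M)=A_i^++A_i^-$ with
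$A_i^+=[\varphi_i]_+(M(t))$. Since $\det(b_l-M(t))$ is a nonzero constant for each finite
pole $b_l$, the matrix $A_i^+$ is a polynomial in $t$. The matrix $A_i^-$ is holomorphic at
$t=\infty$. Thus $\Pi^\perp A_i^+\Pi=0$ and $\Pi A_i^-\Pi^\perp=0$, and all these operators
commute.

For finite matrices, the determinant in \eqref{e:det} shows two things. First,
$\mathcal C_k=0$ if $k\ge2$ and either $\Pi^\perp A_1\Pi=0$ or $\Pi A_k\Pi^\perp=0$, because
the determinant factors. Second, exchanging two adjacent arguments changes $\mathcal C_k$ by
$\pm\mathcal C_{k-1}$ with those two arguments replaced by their commutator. For $k\ge3$,
both statements involve only finitely many entries, so by truncation they hold for the
limit operators. Hence the limit of $\mathcal C_k$ is symmetric in our commuting operators.
Writing the first argument as $A_1^++A_1^-$ and moving $A_1^-$ to the last place shows
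that it is zero.

For $k=2$, let $A_{i,q}$ be the coefficient of $t^q$ in $\varphi_i(M(t))$. The limit of
$\mathcal C_2$ is
\[
\sum_{q>0}q\Tr(A_{2,q}A_{1,-q})=\Res_{t=\infty}\Tr\bigl(A_2^+\,d\varphi_1(M)\bigr)
=\Res_B\,[\varphi_2]_+\,d\varphi_1 .
\]
This is \eqref{e:cov}. Taking $\varphi_1=U$ and using \eqref{e:meanC} gives \eqref{e:mean}.
\end{proof}

\begin{theorem}[Limit shape]\label{t:lln}
Under Assumption~\ref{a:main}, for each $\kappa\in(0,1)$ the measure
$\frac1N\sum_i\delta_{\ell_i^{\lfloor\kappa N\rfloor}/N}$ converges in probability to the
measure $\bm^\kappa$ of mass $1-\kappa$ with moments
\[
\int x^q\,\bm^\kappa(dx)=\frac1{q+1}\sum_{B\in\mathcal B}\Res_B\,F_{B,\kappa}^{\,q+1}\,dU_B .
\]
Moreover, $N^{-1}h_N(\chi,\kappa)\to\bm^\kappa([\chi,\infty))$ uniformly, in probability.
\end{theorem}

\begin{proof}
The measures are supported in $[0,c_0+1]$. By Proposition~\ref{p:cum}, their moments have
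convergent means and variances $O(N^{-2})$. The limit has density at most $1$, so
$N^{-1}h_N$ converges pointwise. The convergence is uniform because $h_N$ has bounded
increments between neighbouring lattice points.
\end{proof}

\section{Density of the Limit Measure and Liquid Region}\label{s:density}

In this section, we study the roots of $F_\kappa(w)=x$ in the upper half plane $\HH$, and
we use them to describe the liquid region.

Fix $B\in\mathcal B$, and let $b_*$ be the largest finite pole of $R$, or $-\infty$ if there
is none. By \eqref{e:RU}, $U-a_{\max B}$ is the Stieltjes transform of a measure with
density at most $1$ and compact support in $(b_*,\infty)$. So $-\pi<\Im U<0$ on $\HH$.
Since $T$ maps $-\HH$ to $\HH$, the function $J$ maps $\HH$ to $\HH$.

On $[-\infty,b_*]$, the function $U$ decreases from $a_{\max B}$ to $a_{\min B}$. So $J$ is
real and meromorphic near this arc, and its poles on the arc are those of $R$. By
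\eqref{e:system} and $\int\sigma'd\bm_B=p_{\max B}$, the principal parts also agree. The
Nevanlinna representation of $J$ therefore reads
\begin{equation}\label{e:nev}
J(w)=R(w)+\mathrm{const}+\int\frac{\eta(ds)}{s-w},
\end{equation}
where $\eta\ge0$ has compact support in $(b_*,\infty)$.

\begin{lemma}\label{l:roots}
Let $0<\kappa<1$.
\begin{enumerate}
\item For $\chi\in\RR$, the equation $F_\kappa(w)=\chi$ has at most one root in $\HH$,
counted with multiplicity. If it exists, we denote it by $w_B(\chi,\kappa)$.
\item For $x\in\HH$, the equation $F_\kappa(w)=x$ has exactly $|B|$ roots in $\HH$. For
large $x$, one of them lies near each pole of $R$.
\item As $x\to\chi\in\RR$, exactly one of these roots tends to $w_B(\chi,\kappa)$, if the
latter exists. All the others approach $\RR$ and stay away from the poles of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:nev}, $F_\kappa(w)=(1-\kappa)w+\mathrm{const}+\int\eta_\kappa(ds)/(s-w)$, where
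$\eta_\kappa=(1-\kappa)\sum_kv_k\delta_{b_k}-\kappa\eta$. If $\eta_\kappa=0$, (1) is clear.
Otherwise choose $s_0$ between $b_*$ and the support of $\eta$. Suppose that there are two
roots in $\HH$, and let $P$ be the monic quartic vanishing at them and at their conjugates.
Integrating $(F_\kappa(w)-\chi)(w-s_0)/P(w)=O(w^{-2})$ around the support of $\eta_\kappa$
gives $\int\frac{s-s_0}{P(s)}\eta_\kappa(ds)=0$. But this integral is negative. This proves
(1).

On $\HH$ we have $\Im F_\kappa\le(1-\kappa)\Im R$, and $F_\kappa$ has simple poles at the poles
of $R$. So $F_\kappa$ is a proper map from $\{w\in\HH:\Im F_\kappa>0\}$ to $\HH$. If $\Im x$ is
large, then $\Im R(w)$ is large at every root $w$, so $w$ is near a pole. Each pole gives one
root. This proves (2). Part (3) follows from (1) and the inverse function theorem.
\end{proof}

Let $\mathcal L_B$ be the set of $(\chi,\kappa)\in\RR\times(0,1)$ for which $w_B(\chi,\kappa)$
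exists.

\begin{theorem}\label{t:density}
Under Assumption~\ref{a:main}, the sets $\mathcal L_B$, $B\in\mathcal B$, are open and
disjoint. Each $w_B:\mathcal L_B\to\HH$ is a homeomorphism, with inverse
\begin{equation}\label{e:inverse}
\kappa=\frac{\Im R_B(w)}{\Im J_B(w)},\qquad \chi=R_B(w)-\kappa J_B(w).
\end{equation}
For every $\kappa$ and almost every $\chi$, the density of $\bm^\kappa$ at $\chi$ equals
$-\frac1\pi\Im U_B(w_B(\chi,\kappa))\in(0,1)$ if $(\chi,\kappa)\in\mathcal L_B$. It equals $0$
or $1$ if $(\chi,\kappa)$ is in none of these sets.
\end{theorem}

Thus the $\mathcal L_B$ are the components of the liquid region.

\begin{proof}
We first check that $\eta\ne0$. Otherwise $T(e^U)=R+\mathrm{const}$, so
$e^U:\HH\to-\HH$ is proper and $|B|=\deg T\cdot\deg e^U$. This forces $|B|=d$, all $y_r=0$,
and $e^U$ to be a M\"obius map. Then $\bm$ is the Lebesgue measure on an interval, which is
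excluded. Hence \eqref{e:inverse} maps $\HH$ into $\RR\times(0,1)$, and it is inverse to
$w_B$. As the root is simple, $\mathcal L_B$ is open and $w_B$ is continuous.

Next, let $\hat L$ be the limit in Proposition~\ref{p:lax}. In the strip $-\pi<\Im u<0$, the
zeros of $\det\bigl(u-\hat L(\chi+\kappa T(e^u))\bigr)$ are exactly the points
$U_B(w_B(\chi,\kappa))$. For a dense set of $(p,a)$ there is one block, and so at most one
zero. By continuity in $(p,a)$ and Hurwitz's theorem, there are never two distinct zeros.
If $\mathcal L_B\cap\mathcal L_{B'}$ were nonempty for $B\ne B'$, the two corresponding blocks of
$\hat L(t)$ would therefore share an eigenvalue for $t$ in an open set. The resultant of
their characteristic polynomials would vanish identically, which is false at $t=\infty$.

Finally, the change of variable $x=F_\kappa(w)$ in \eqref{e:mean} shows that for large
$x\in\HH$,
\[
\int\frac{\bm^\kappa(ds)}{x-s}=\sum_{B\in\mathcal B}\ \sum_{w\in\HH:\,F_{B,\kappa}(w)=x}U_B(w)-\sum_ja_j .
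\]
By Lemma~\ref{l:roots}(2), this holds for all $x\in\HH$. Let $x=\chi+\mathrm i\varepsilon$ with
$\varepsilon\downarrow0$, and put $z=e^{U(w)}\in-\HH$. The sum of
$(\mathrm iz)^{1/2}+(\mathrm iz)^{-1/2}$ over the roots is holomorphic in $x$, and each term has
argument in $(-\pi/4,\pi/4)$. By Fatou's theorem, for almost every $\chi$ all the $z$ stay
away from $0$ and $\infty$. For a root approaching $\RR$ we have
$\kappa\Im T(z)\le\Im R(w)\to0$. So $z$ approaches $\RR\setminus\{0\}$, and $\Im U$ approaches
$\{0,-\pi\}$. Hence the density is a non-negative integer, plus $-\frac1\pi\Im U_B(w_B)$ if
$(\chi,\kappa)\in\mathcal L_B$. Since it is at most $1$, the theorem follows.
\end{proof}

\section{Gaussian Free Field}\label{s:gff}

In this section, we identify the covariance \eqref{e:cov}. The GFF on $\HH$ with Dirichlet
boundary conditions is the centred Gaussian field with covariance
$G(w,w')=-\frac1{2\pi}\log\bigl|\frac{w-w'}{w-\overline{w'}}\bigr|$.

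\begin{theorem}\label{t:gff}
Under Assumption~\ref{a:main}, let $\Xi_B$, $B\in\mathcal B$, be independent GFFs on $\HH$. As
$N\to\infty$, the random variables
\[
\sqrt\pi\int_\RR\chi^q\bigl(h_N(\chi,\kappa)-\EE h_N(\chi,\kappa)\bigr)\,d\chi,
\qquad q\in\ZZ_{\ge0},\quad\kappa\in(0,1),
\]
converge jointly, in the sense of moments, to
\[
\sum_{B\in\mathcal B}\ \int_{\{\chi:\,(\chi,\kappa)\in\mathcal L_B\}}\chi^q\;\Xi_B\bigl(w_B(\chi,\kappa)\bigr)\,d\chi .
\]
\end{theorem}

The boundary of $\mathcal L_B$ may be irregular, so we replace the usual deformation of
contours by the following lemma. All integrals in $\chi$ are over the slice of
$\mathcal L_B$.

\begin{lemma}\label{l:trace}
Let $\varphi$ be either a real rational function whose poles are among those of $R_B$, or
$\varphi(w)=-\frac{\mathrm i}2\log\frac{w-w_0}{w-\overline{w_0}}$, where $w_0\in\HH$ and
$\Im F_\kappa(w_0)\le0$. Then for every polynomial $f$,
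\[
\Res_B\,\varphi\,d\bigl(f(F_\kappa)\bigr)=\frac1\pi\int\Im\varphi\bigl(w_B(\chi,\kappa)\bigr)f'(\chi)\,d\chi .
\]
\end{lemma}

\begin{proof}
For $x\in\HH$, let $\mathcal H(x)$ be the sum of $\Im\varphi(w)$ over the roots of
$F_\kappa(w)=x$ in $\HH$. It is harmonic. By Lemma~\ref{l:roots}(3), it extends continuously
to $\RR$, with values $\Im\varphi(w_B(\chi,\kappa))$ on the slice and $0$ off it. The only
exception is a logarithmic singularity at $F_\kappa(w_0)$, if that number is real.

Near infinity, $\mathcal H=\Im\tilde\varphi$, where $\tilde\varphi(x)$ is the sum of $\varphi$ over
the same roots. It is a real germ, meromorphic at $\infty$. Let $P$ be its polynomial part.
By the maximum principle, which is not affected by one logarithmic boundary singularity,
$\mathcal H-\Im P$ is the Poisson integral of its boundary values. So
$\tilde\varphi(x)=P(x)+\frac1\pi\int\frac{\mathcal H(\chi)\,d\chi}{\chi-x}$ near infinity. The left
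side of the claimed identity is $\Res_{x=\infty}\tilde\varphi f'dx$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gff}]
For a real polynomial $f$ we have
$\int f'(\chi)(h_N-\EE h_N)\,d\chi=X(f,\kappa)-\EE X(f,\kappa)$. By
Proposition~\ref{p:cum}, these variables are jointly Gaussian in the limit. It remains to
compute \eqref{e:cov}.

Fix $B$ and $\kappa_1\le\kappa_2$, and let $P=[f_2(F_{\kappa_2})]_+$. By Lemma~\ref{l:trace}, the
contribution of $B$ is
\[
\frac1\pi\int\Im P\bigl(w_B(\chi_1,\kappa_1)\bigr)f_1'(\chi_1)\,d\chi_1 .
\]
At $w_0=w_B(\chi_1,\kappa_1)$ we have $\Im F_{\kappa_2}(w_0)=(\kappa_1-\kappa_2)\Im J(w_0)\le0$. We
apply the lemma again with the logarithm $\varphi$, for which $\Im\varphi=\pi G(\cdot,w_0)$.
Integrating by parts and using the residue theorem for the rational form $P\,d\varphi$, we
get
\[
\int G\bigl(w_B(\chi_2,\kappa_2),w_0\bigr)f_2'(\chi_2)\,d\chi_2=-\Res_B\,P\,d\varphi
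=-\tfrac{\mathrm i}2\bigl(P(w_0)-P(\overline{w_0})\bigr)=\Im P(w_0).
\]
Therefore the limit of $\pi\operatorname{Cov}(X_1,X_2)$ is
\[
\sum_{B\in\mathcal B}\iint G\bigl(w_B(\chi_1,\kappa_1),w_B(\chi_2,\kappa_2)\bigr)
f_1'(\chi_1)f_2'(\chi_2)\,d\chi_1\,d\chi_2 .
\]
The slices are bounded and $G\ge0$, so the case $f_1'=f_2'=1$ shows that these integrals
converge absolutely. This is the required covariance.
\end{proof}

We finally allow the weights to depend on $N$ as in~\cite{BL}.

\begin{proposition}
Theorems~\ref{t:lln} and~\ref{t:gff} remain true if each $x_r$ is replaced by
$x_re^{\delta_r}$, where $\|\delta\|=\max_{r\le N}|\delta_r|=o(1/N)$.
\end{proposition}

\begin{proof}
Let $\Lambda(\delta)$ be the logarithm of the perturbed partition function. We claim that for
small $\|\delta\|$,
\begin{equation}\label{e:quad}
0\le\Lambda(\delta)-\Lambda(0)-\nabla\Lambda(0)\cdot\delta\le CN^2\|\delta\|^2 .
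\end{equation}
Given this, the density of the perturbed measure has second moment
$e^{\Lambda(2\delta)-2\Lambda(\delta)+\Lambda(0)}\to1$, so it tends to $1$ in $L^2$. The
Cauchy--Schwarz inequality then transfers the convergence of moments.

The lower bound is convexity, and the factors $1+y_rx_{r'}$ clearly satisfy the upper bound.
It remains to treat $S(u)=\log s_\omega(e^{u_1},\dots,e^{u_N})$ at $u_r=\log x_r+\delta_r$. Let
$\bar u$ be obtained by averaging $u$ over each group $\{r:x_r=e^{a_j}\}$. By symmetry this
does not change the linear term. The bound at $\bar u$ follows from \eqref{e:schur},
\eqref{e:toda} and $v_{jk}\le C$.

Write $S_r=\partial S/\partial u_r$. As $\det[e^{u_r\ell_i}]$ is an eigenfunction of the Laplacian,
\[
\sum_r(S_{rr}+S_r^2)+\sum_{r<r'}(S_r-S_{r'})\coth\frac{u_r-u_{r'}}2=O(N^3).
\]
All terms are non-negative, because $S$ is convex and symmetric. Hence
\[
S(u)-S(\bar u)\le\sum_rS_r(u)(u_r-\bar u_r)
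=\sum_j\frac1{m_j}\sum_{\substack{r<r'\\ x_r=x_{r'}=e^{a_j}}}(S_r-S_{r'})(u_r-u_{r'})\le CN^2\|\delta\|^2,
\]
which proves \eqref{e:quad}.
\end{proof}

\section{Examples}\label{s:ex}

In this section, we specialize the results and compare them with earlier work.

\subsection{Equal weights}
If all $x_r=1$, then $d=1$, $R(w)=w$, and $U$ is the Stieltjes transform of $\bm$. The equation
$F_\kappa(w)=\chi$ is the one that uniformizes the liquid region in \cite[Section~7]{BL}.

\subsection{Piecewise boundary conditions}
Let $\bm$ be the Lebesgue measure on a finite union of intervals. Then $\bm_B$ is the Lebesgue
measure on some union $\bigcup_i[s_i,s_i']$, and
\[
e^{U_B(w)}=e^{a_{\max B}}\prod_i\frac{w-\sigma(s_i)}{w-\sigma(s_i')} .
\]
So $J_B$ is rational, and by \eqref{e:nev} the map \eqref{e:inverse} extends continuously to
$\RR\cup\{\infty\}$. For all periodic weights, the frozen boundary is therefore the union of
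the rational curves
\[
\kappa=\frac{R_B'(w)}{J_B'(w)},\qquad \chi=R_B(w)-\kappa J_B(w),\qquad
w\in\RR\cup\{\infty\},\quad B\in\mathcal B .
\]

\subsection{Two weights}
For $d=2$, the system \eqref{e:system} for $B=\{1,2\}$ becomes
\[
\int\frac{\bm(ds)}{\sqrt{(s-b)^2+4v}}=a_2-a_1,\qquad
\int\frac{(s-b)\,\bm(ds)}{\sqrt{(s-b)^2+4v}}=p_2-p_1 .
\]
Take $n=2$, $x_1<x_2$, and let $\bm$ be the Lebesgue measure on
$[0,\frac12]\cup[\frac12+g,1+g]$. The second equation forces $b=(1+g)/2$. The first then has a
solution $v>0$ if and only if
\[
x_2/x_1<(1+1/g)^2 .
\]
Below this threshold the fluctuations are one GFF. At the threshold and above it they are
two independent GFFs. The threshold does not depend on the $y_r$. For $y_r=0$ and
$g=\frac12$ the domain is the regular hexagon, and we recover the critical ratio $9$
of~\cite{CDKL}.

\end{document}
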